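\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{unmremark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title[A short proof of the CLT for Frobenius angles]{A short proof of the central limit theorems for Frobenius, Kloosterman and Hecke angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pai, Sinha and Thakkar recently proved an unconditional central limit theorem, with convergence of all moments, for smooth statistics of the Frobenius angles of the curves $y^2=x^3+ax+b$, where $(a,b)$ runs over a large box. We give a short proof of the full statement. The summand attached to a prime $p$ is a bounded function of $(a,b)$ modulo $p$. Over a full period the summands are therefore exactly independent, and only their means and variances have to be estimated. Periodicity then carries every moment over to the box. The test function is not truncated, the primes of bad reduction are not removed, and no moment combinatorics is needed. The same argument proves the companion theorem for Kloosterman angles and, with the trace formula in place of periodicity, the one for Hecke angles.
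\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over $\mathbb Q$ without complex multiplication, and write its trace of Frobenius at $p$ as $2\sqrt p\cos(\pi\theta_E(p))$. The Sato--Tate law (see \cite{BGHT}) gives the main term of $\sum_{p\le x}h(\theta_E(p))$ for a continuous function $h$. The remainder is poorly understood for a single curve, but its distribution can be determined when the curve varies in a large family. Gaussian laws of this kind were obtained for Hecke eigenforms by Nagoshi \cite{Nag} and for Kloosterman sums by Xi \cite{Xi}.

For elliptic curves with coefficients in a box, Baier and Prabhu \cite{BP} estimated the moments of the remainder. Baier, Prabhu and Sinha \cite{BPS} proved a central limit theorem (CLT) for smooth test functions, assuming the Riemann Hypothesis for the $L$-functions of Hecke eigenforms of level one. Pai, Sinha and Thakkar \cite{PST} have now removed this assumption and enlarged the class of test functions. Theirs is, to our knowledge, the only earlier unconditional proof. The purpose of this article is to give a simpler one. Theorems \ref{ell}--\ref{hecke} below are Theorems 1--3 of \cite{PST}; only the proofs are new.

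\subsection{A CLT for Frobenius angles}

The following data are fixed throughout. Let $g\colon\R\to\R$ be even and continuous, with
\[
g(t)\ll(1+|t|)^{-\delta},\qquad \widehat g(t)\ll(1+|t|)^{-\kappa}
\]
for some $\delta,\kappa>1$. Let $L\ge1$, and suppose that $h(t):=\sum_{n\in\Z}g(L(t+n))$ is not constant. Let $\alpha\geq1$ be an integer. Put $\mu_1(t)=2\sin^2(\pi t)$, put $\mu_\alpha(t)=1$ if $\alpha\ge2$, and set
\[
\overline h:=\int_0^1h(t)\mu_\alpha(t)\,dt,\qquad
V:=\int_0^1h(t)^2\mu_\alpha(t)\,dt-\overline h^{\,2},\qquad
Z(t):=h(\alpha t)-\overline h .
\]
To angles $\theta_p\in[0,1]$ indexed by the primes we attach the statistic
\[
\mathcal S_x:=\frac1{\sqrt{V\pi(x)}}\sum_{p\le x}Z(\theta_p).
\]
We write $\gamma_r$ for the $r$-th moment of the standard Gaussian, and $\langle\,\cdot\,\rangle_{\mathcal F}$ for the average over a finite set $\mathcal F$.

For $(a,b)\in\Z^2$ put $\Delta(a,b)=4a^3+27b^2$. For every prime $p$, define $\theta_p(a,b)\in[0,1]$ by requiring that the projective cubic with affine equation $y^2=x^3+ax+b$ have
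\[
p+1-2\sqrt p\cos(\pi\theta_p(a,b))
\]
points over $\F_p$. This is possible by Hasse's bound, and because a singular Weierstrass cubic has $p$, $p+1$ or $p+2$ points.

\begin{thm}\label{ell}
Suppose that $\kappa>2$, and form $\mathcal S_x$ from the angles $\theta_p(a,b)$. Let
\[
\mathcal F_{A,B}=\{(a,b)\in\Z^2:\ |a|\le A,\ |b|\le B,\ \Delta(a,b)\ne0\},
\]
where $A=A(x)$ and $B=B(x)$ are such that $\log A/\log x\to\infty$ and $\log B/\log x\to\infty$. Then $\langle\mathcal S_x^r\rangle_{\mathcal F_{A,B}}\to\gamma_r$ as $x\to\infty$, for every integer $r\ge1$.
\end{thm}

\begin{unmremark}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The proof in \cite{PST} expands the test function first, and establishes approximate independence one frequency at a time. We use independence first, for the angles themselves. The following parts of that proof then become unnecessary:
\begin{enumerate}[label=(\alph*)]
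\item the truncation of $h$, the choice of its degree, and the return to $h$;
\item the removal of the primes dividing $ab\Delta(a,b)$, and the bounds for all moments of the number of such primes;
\item the Weyl limits of the family, and the error estimates summed over tuples of frequencies;
\item the multinomial expansion and the case analysis that produce $\gamma_r$.
\end{enumerate}
\item The arithmetic input is the same classical one as in \cite{PST}, namely Birch's formula and Deligne's bound. The observation that the resulting estimate at a single prime suffices, with no cancellation between primes, is due to \cite{PST}. So is the use of the weight $1+|m|$ in Lemma \ref{test}.
\end{enumerate}
\end{unmremark}

\subsection{A CLT for Kloosterman angles}

For $a\in\Z$, Weil's bound lets us define $\theta_{p,a}\in[0,1]$ by
\[
\sum_{y\in\F_p^\times}e^{2\pi i(y+ay^{-1})/p}=2\sqrt p\cos(\pi\theta_{p,a}).
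\]

\begin{thm}\label{kloo}
Suppose that $\kappa>2$, and form $\mathcal S_x$ from the angles $\theta_{p,a}$. Let $\mathcal F_N=\{1,\dots,N\}$, where $\log N/\log x\to\infty$. Then $\langle\mathcal S_x^r\rangle_{\mathcal F_N}\to\gamma_r$ for every integer $r\ge1$.
\end{thm}

\subsection{A CLT for Hecke angles}

For even $k\ge2$, let $\mathcal F_{N,k}$ consist of the newforms $f(z)=\sum_{n\ge1}a_f(n)n^{(k-1)/2}e^{2\pi inz}$ of weight $k$ for $\Gamma_0(N)$, with $a_f(1)=1$. Write $a_f(p)=2\cos(\pi\theta_f(p))$ with $\theta_f(p)\in[0,1]$, and let $\omega(N)$ be the number of primes dividing $N$.

\begin{thm}\label{hecke}
Suppose only that $\kappa>1$, and form $\mathcal S_x$ from the angles $\theta_f(p)$. Let $N=N(x)$, $k=k(x)$ and $M=M(x)\ge1$ satisfy
\[
\omega(N)=o\big(\sqrt{\pi(x)}\big),\qquad
\sum_{m>M}|\widehat h(m)|=o\big(1/\sqrt{\pi(x)}\big),\qquad
\frac{\log(kN)}{M\log x}\to\infty .
\]
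Then $\langle\mathcal S_x^r\rangle_{\mathcal F_{N,k}}\to\gamma_r$ for every integer $r\ge1$.
\end{thm}

\begin{unmremark}
In \cite{PST} the last hypothesis has $kN/8^{\omega(N)}$ in place of $kN$, and so implies ours. The four special cases listed there correspond to particular choices of $M$.
\end{unmremark}

\subsection{General framework}

The method comes from probabilistic number theory. The independence of residues modulo distinct primes underlies the theorem of Erd\H{o}s and Kac \cite{EK}. Billingsley \cite{Bil} proved that theorem by comparing the arithmetic moments, term by term, with those of a sum of independent variables; see also \cite{GS}. We make the same comparison, and treat the independent sum by the classical method of cumulants.

Periodicity in $(a,b)$ has long been used to average over boxes of curves \cite{FM}. In \cite{BP}, \cite{BPS} and \cite{PST} it is applied to the coefficients of the $L$-function, after a Fourier expansion. Here it is applied directly to $Z(\theta_p(a,b))$. This function is bounded and periodic on all of $\Z^2$, including the pairs with singular reduction, so nothing has to be truncated or discarded.

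\subsection{Organization of the article}

Section \ref{sec:general} proves a CLT for angles that are periodic modulo $p$ (Theorem \ref{general}). Section \ref{sec:ell} checks its hypotheses for elliptic curves, which completes the proof of Theorem \ref{ell}. Theorems \ref{kloo} and \ref{hecke} are proved in Sections \ref{sec:kloo} and \ref{sec:hecke}. Section \ref{sec:sharp} records what the method gives for sharp statistics. Implied constants may depend on $h$, $\alpha$ and $r$.

\section{From periodicity to Gaussian laws}\label{sec:general}

We begin with two lemmas. The first gives the mean and variance at one prime, and the second shows that nothing more is needed when the summands are independent.

\subsection{Test functions}

For a measure $\nu$ on $[0,1]$ we write $\nu(F)=\int F\,d\nu$. Let $\mu$ be the Sato--Tate measure, so that $d\mu=(1-\cos2\pi t)\,dt$. For $m\ge0$ put
\[
u_m(t):=1+2\sum_{j=1}^m\cos(2\pi jt)=\frac{\sin((2m+1)\pi t)}{\sin(\pi t)}=U_{2m}(\cos\pi t),
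\]
where $U_j$ is the Chebyshev polynomial of the second kind. The first expression shows that for $m\ge1$,
\begin{equation}\label{um}
|u_m|\le2m+1,\qquad \mu(u_m)=0,\qquad 2\cos(2\pi mt)=u_m(t)-u_{m-1}(t).
\end{equation}

\begin{lemma}\label{test}\leavevmode
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=*]
\item The function $Z$ is bounded, $\mu(Z)=0$ and $\mu(Z^2)=V>0$.
\item Suppose that $\kappa>2$. If $\nu$ is a probability measure on $[0,1]$ with $|\nu(u_m)|\le m\varepsilon$ for all $m\ge1$, then $\nu(Z)=O(\varepsilon)$ and $\nu(Z^2)=V+O(\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series defining $h$ converges uniformly on $[0,1]$. Hence $h$ is continuous, even and $1$-periodic, and termwise integration gives $\widehat h(m)=L^{-1}\widehat g(m/L)\ll(1+|m|)^{-\kappa}$.

(a) For $G=h$ and $G=h^2$ we have $\int_0^1G(\alpha t)\,d\mu(t)=\int_0^1G(t)\mu_\alpha(t)\,dt$. This is trivial for $\alpha=1$. For $\alpha\ge2$ it holds because $G(\alpha t)$ has period $1/\alpha$, and so is orthogonal to $\cos2\pi t$. Thus $\mu(Z)=0$ and $\mu(Z^2)=V$. As $Z$ is continuous and not constant, $V>0$.

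(b) Put $\|F\|=\sum_m(1+|m|)|\widehat F(m)|$. Since $\kappa>2$, we have $\|Z\|<\infty$. Since $1+|m+n|\le(1+|m|)(1+|n|)$, we have $\|Z^2\|\le\|Z\|^2$. By \eqref{um}, the integral of $\cos(2\pi mt)$ against $\nu-\mu$ is at most $|m|\varepsilon$ in absolute value. Integrating the series $F(t)=\sum_m\widehat F(m)\cos(2\pi mt)$ therefore gives $|\nu(F)-\mu(F)|\le\varepsilon\|F\|$ for $F=Z$ and $F=Z^2$.
\end{proof}

\subsection{Independent summands}

\begin{lemma}\label{indep}
For each $x$, let $(Y_p)_{p\le x}$ be independent real random variables, bounded by a constant that depends on neither $p$ nor $x$. Suppose that, for some $V>0$,
\[
\sum_{p\le x}\E Y_p=o\big(\sqrt{\pi(x)}\big),\qquad \sum_{p\le x}\Var Y_p\sim V\pi(x).
\]
Then $W_x=(V\pi(x))^{-1/2}\sum_{p\le x}Y_p$ satisfies $\E W_x^r\to\gamma_r$ for every $r\ge1$.
\end{lemma}

\begin{proof}
The cumulants of a bounded variable $Y$ are defined by $\log\E e^{zY}=\sum_{j\ge1}\cum_j(Y)z^j/j!$ for small $z$. The first two are the mean and the variance. The $j$-th cumulant is a fixed polynomial in the first $j$ moments, and conversely. In particular $\cum_j(Y_p)=O_j(1)$. By independence,
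\[
\cum_j(W_x)=(V\pi(x))^{-j/2}\sum_{p\le x}\cum_j(Y_p).
\]
By hypothesis this tends to $0$ for $j=1$ and to $1$ for $j=2$. For $j\ge3$ it is $O_j(\pi(x)^{1-j/2})$, and tends to $0$. These limits are the cumulants of the standard Gaussian, so the moments converge as claimed.
\end{proof}

\subsection{A central limit theorem for periodic angles}

\begin{thm}\label{general}
Suppose that $\kappa>2$, and fix $s\ge1$. For each prime $p$, let $\theta_p\colon\Z^s\to[0,1]$ be a function that factors through $\F_p^s$, and let $\nu_p$ be its distribution under the uniform measure on $\F_p^s$. Assume that, uniformly in $p$ and $m\ge1$,
\begin{equation}\label{local}
\nu_p(u_m)\ll m/\sqrt p .
\end{equation}
Let $\mathcal B\subset\Z^s$ be a product of $s$ intervals, each containing at least $D$ integers, where $\log D/\log x\to\infty$. Let $\mathcal F\subseteq\mathcal B$ satisfy $|\mathcal B\setminus\mathcal F|\ll|\mathcal B|/D$. Then $\langle\mathcal S_x^r\rangle_{\mathcal F}\to\gamma_r$ for every $r\ge1$.
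\end{thm}

\begin{proof}
Put $Y_p=Z(\theta_p)$ and $P=\prod_{p\le x}p$, and let $\E$ denote the average over $(\Z/P\Z)^s$.

\smallskip\noindent\textbf{Step 1 (A full period).}
By the Chinese remainder theorem, the $\theta_p$ with $p\le x$ are independent on $(\Z/P\Z)^s$, with distributions $\nu_p$. By \eqref{local} and Lemma \ref{test},
\[
\E Y_p=O(p^{-1/2}),\qquad \Var Y_p=V+O(p^{-1/2}).
\]
The primes have density zero, so the ratio of the $j$-th prime to $j$ tends to infinity. Hence
\[
\sum_{p\le x}p^{-1/2}=o\Big(\sum_{j\le\pi(x)}j^{-1/2}\Big)=o\big(\sqrt{\pi(x)}\big),
\]
and Lemma \ref{indep} gives $\E\mathcal S_x^r\to\gamma_r$.

\smallskip\noindent\textbf{Step 2 (From the period to the box).}
Let $p_1,\dots,p_r\le x$ be primes, with repetitions allowed. The product $\Phi=Y_{p_1}\cdots Y_{p_r}$ is $O(1)$, and has period $q=\operatorname{lcm}(p_1,\dots,p_r)\le x^r$ in each coordinate. Since $q\mid P$, its average over any cube of side $q$ is exactly $\E\Phi$. Disjoint cubes of side $q$ fill $\mathcal B$ up to a proportion at most $sq/D$, and $\mathcal F$ fills $\mathcal B$ up to a proportion $O(1/D)$. Therefore
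\[
\langle\Phi\rangle_{\mathcal F}=\E\Phi+O(x^r/D).
\]
Now $\mathcal S_x^r$ is $(V\pi(x))^{-r/2}$ times a sum of at most $x^r$ such products. It follows that
\[
\langle\mathcal S_x^r\rangle_{\mathcal F}=\E\mathcal S_x^r+O(x^{2r}/D)\longrightarrow\gamma_r .\qedhere
\]
\end{proof}

\section{Angles arising from elliptic curves}\label{sec:ell}

It remains to verify \eqref{local}. We use three classical results. Let $H(n)$ be the Hurwitz class number, normalized so that $H(3)=1/3$ and $H(4)=1/2$. Let $S_k$ be the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\Z)$, whose dimension is at most $k/12$, and let $T_p$ be the Hecke operator.

\begin{prop}\label{classical}
Let $p\ge5$ be a prime and let $m\ge1$.
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=*]
\item \textup{(Deuring \cite{Deu}; see \cite[\S1]{Len}.)} For each integer $c$ with $c^2<4p$, exactly $\frac{p-1}2H(4p-c^2)$ pairs $(a,b)\in\F_p^2$ with $\Delta(a,b)\ne0$ give a curve with $p+1-c$ points.
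\item \textup{(Eichler--Selberg; see \cite{KL}.)} We have
\[
\Tr(T_p\,|\,S_{2m+2})=-1-\frac{p^m}2\sum_{c^2<4p}H(4p-c^2)\,U_{2m}\Big(\frac c{2\sqrt p}\Big).
\]
\item \textup{(Deligne \cite[Th\'eor\`eme 8.2]{Del}.)} The eigenvalues of $T_p$ on $S_{2m+2}$ have absolute value at most $2p^{m+1/2}$.
\end{enumerate}
\end{prop}

The combination of (i) and (ii) goes back to Birch \cite{Bir}. The bound in \eqref{birch} below appears, with the same derivation, in \cite{MP}.

\subsection{Proof of Theorem \ref{ell}}

The angle $\theta_p(a,b)$ depends only on $(a,b)$ modulo $p$. For $p\ge5$, Proposition \ref{classical} gives
\begin{equation}\label{birch}
\sum_{\substack{(a,b)\in\F_p^2\\ \Delta(a,b)\ne0}}u_m(\theta_p(a,b))
=-\frac{p-1}{p^m}\big(1+\Tr(T_p\,|\,S_{2m+2})\big)\ll mp^{3/2}.
\end{equation}
At most $2p$ pairs in $\F_p^2$ have $\Delta(a,b)=0$, and $|u_m|\le 2m+1$ at each of them. Adding these terms and dividing by $p^2$ proves \eqref{local}. For $p\le3$, \eqref{local} follows from $|u_m|\le2m+1$ alone.

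Let $\mathcal B=\{(a,b)\in\Z^2:|a|\le A,\ |b|\le B\}$ and $D=\min(A,B)$. For each $b$, at most one integer $a$ has $\Delta(a,b)=0$. Hence $|\mathcal B\setminus\mathcal F_{A,B}|\le|\mathcal B|/D$, and Theorem \ref{general} with $s=2$ completes the proof. \qed

\begin{remark}
Theorem \ref{ell} itself contains an estimate for the coefficients of cusp forms, so some input of this kind is to be expected in any proof. Take $\alpha=1$, $r=1$ and $h=u_5$, which is the periodization of an even Schwartz function. By Step 2 and the identity in \eqref{birch}, this case is equivalent to
$\sum_{p\le x}(1-1/p)\,\tau(p)p^{-6}=o(\sqrt{\pi(x)})$,
where $\tau$ is Ramanujan's function.
\end{remark}

\section{Angles arising from Kloosterman sums}\label{sec:kloo}

Here Proposition \ref{classical} is replaced by the following bound, which is also the input used in \cite{PST}.

\begin{prop}[{Katz \cite[Example 13.6]{Katz}}]\label{katz}
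For every prime $p$ and every $j\ge1$,
\[
\Big|\sum_{a\in\F_p^\times}U_j(\cos\pi\theta_{p,a})\Big|\le\frac{j+1}2\sqrt p .
\]
\end{prop}

\subsection{Proof of Theorem \ref{kloo}}

The angle $\theta_{p,a}$ depends only on $a$ modulo $p$. Take $j=2m$ in Proposition \ref{katz}, add the term $a=0$, whose absolute value is at most $2m+1$, and divide by $p$. This gives \eqref{local}. Now apply Theorem \ref{general} with $s=1$, $\mathcal B=\mathcal F=\mathcal F_N$ and $D=N$. \qed

\section{Angles arising from modular forms}\label{sec:hecke}

For newforms there is no periodicity, and the comparison with independent variables is made by the trace formula. This applies to trigonometric polynomials, so in this section we do truncate $h$. We need the following standard estimate.

\begin{prop}\label{trace}
If $kN$ is sufficiently large, then $\mathcal F_{N,k}$ is not empty, and for all $\ell\ge1$ coprime to $N$,
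\[
\langle a_f(\ell^2)\rangle_{\mathcal F_{N,k}}=\frac1\ell+O\big(\ell^4(kN)^{-1/3}\big).
\]
\end{prop}

\begin{proof}
Let $\psi(N)=N\prod_{p\mid N}(1+1/p)$, and let $d(n)$ and $\sigma(n)$ be the number and the sum of the divisors of $n$. Serre's estimate \cite[Proposition 4]{Ser}, in the uniform form stated in \cite[(1.2)]{Pet}, gives
\[
\frac{\Tr(T_{\ell^2}\,|\,S_k(\Gamma_0(N)))}{\ell^{k-1}}
=\frac{k-1}{12\ell}\psi(N)+O\Big(\big(\sigma(\ell^2)\max_{j<2\ell}\psi(j)+d(\ell^2)\sqrt N\big)d(N)\Big).
\]
By Atkin--Lehner theory \cite{AL}, the left side equals $\sum_{N'\mid N}d(N/N')\sum_{f\in\mathcal F_{N',k}}a_f(\ell^2)$. Let $\beta$ be the Dirichlet inverse of $d$, so that $|\beta|\le d$, and put $\psi^*=\beta*\psi$. Inversion gives
\[
\sum_{f\in\mathcal F_{N,k}}a_f(\ell^2)=\frac{k-1}{12\ell}\psi^*(N)+O\big(\ell^4N^{7/12}\big).
\]
The multiplicative function $\psi^*$ takes at $p^e$ the values $p-1$, $p^2-p-1$ and $p^{e-3}(p-1)^2(p+1)$ for $e=1$, $e=2$ and $e\ge3$ respectively. Each is at least $p^e/4$, so $\psi^*(N)\ge N/4^{\omega(N)}\gg N^{11/12}$. Dividing by the case $\ell=1$ proves the proposition.
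\end{proof}

\subsection{Proof of Theorem \ref{hecke}}

Put $Z_M(t)=\sum_{|m|\le M}\widehat h(m)\cos(2\pi m\alpha t)-\overline h$, so that $\sup|Z-Z_M|=o(1/\sqrt{\pi(x)})$. As $\omega(N)=o(\sqrt{\pi(x)})$, the statistic $\mathcal S_x$ differs from
\[
\mathcal S_x':=\frac1{\sqrt{V\pi(x)}}\sum_{p\le x,\ p\nmid N}Z_M(\theta_f(p))
\]
by $o(1)$, uniformly in $f$. By the binomial theorem and the inequality $|y|^j\le1+y^{2j}$, it suffices to show that all moments of $\mathcal S_x'$ tend to the Gaussian moments.

\smallskip\noindent\textbf{Step 1 (The independent model).}
Let $\nu_p$ now be the $p$-adic Plancherel measure of \cite{Ser} and \cite{CDF}:
\[
d\nu_p=\frac{p+1}{p+p^{-1}-2\cos2\pi t}\,d\mu=\Big(\sum_{m\ge0}p^{-m}u_m\Big)d\mu=\big(1+O(1/p)\big)\,d\mu .
\]
The $u_m$ are orthonormal for $\mu$, so $\nu_p$ is a probability measure with $\nu_p(u_m)=p^{-m}$. Take independent angles $\vartheta_p$ with distributions $\nu_p$. Put $Y_p=Z_M(\vartheta_p)$ for $p\nmid N$, and $Y_p=0$ for $p\mid N$. By Lemma \ref{test}(a), uniformly for $p\nmid N$,
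\[
\E Y_p=O(1/p)+o\big(1/\sqrt{\pi(x)}\big),\qquad \Var Y_p=V+O(1/p)+o(1).
\]
Thus Lemma \ref{indep} applies, and $\E W_x^r\to\gamma_r$.

\smallskip\noindent\textbf{Step 2 (From the model to the family).}
For $j\le r$, the power $Z_M^j$ is a cosine polynomial of degree at most $j\alpha M$. Its coefficients have absolute sum $O(1)$, because $\sum_m|\widehat h(m)|<\infty$. By \eqref{um}, the same is true of its expansion in the $u_m$.

Let $p_1,\dots,p_r\le x$ be primes not dividing $N$, with repetitions allowed. Grouping equal primes, we see that $Z_M(t_{p_1})\cdots Z_M(t_{p_r})$ is a linear combination, with coefficients of absolute sum $O(1)$, of products
\[
\prod_pu_{m_p}(t_p),\qquad\text{where }\ \ell:=\prod_pp^{m_p}\le x^{r\alpha M}\ \text{ and }\ (\ell,N)=1 .
\]
At $t_p=\theta_f(p)$ such a product equals $a_f(\ell^2)$, by the Hecke relations. At $t_p=\vartheta_p$ its expectation is $1/\ell$. Proposition \ref{trace} therefore gives
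\[
\langle(\mathcal S_x')^r\rangle_{\mathcal F_{N,k}}=\E W_x^r+O\big(x^{r+4r\alpha M}(kN)^{-1/3}\big).
\]
The error tends to zero, because $\log(kN)/(M\log x)\to\infty$. \qed

\section{Sharp statistics}\label{sec:sharp}

In the proof of Theorem \ref{general}, smoothness serves only to evaluate the means and variances. Consider Frobenius or Kloosterman angles, under the growth conditions of Theorem \ref{ell} or \ref{kloo}, with $\nu_p$ as in Theorem \ref{general}. Let $I$ be an interval with $0<\mu(I)<1$, and put $Y_p=\mathbf 1_I(\theta_p)-\nu_p(I)$. These variables are bounded, periodic and of mean zero. The equidistribution theorems of Birch \cite{Bir} and Katz \cite{Katz} give $\nu_p(I)\to\mu(I)$, so $\Var Y_p\to\mu(I)-\mu(I)^2$. By Lemma \ref{indep} and Step 2 of the proof of Theorem \ref{general}, all moments of
\[
\frac{\#\{p\le x:\theta_p\in I\}-\sum_{p\le x}\nu_p(I)}{\sqrt{\pi(x)(\mu(I)-\mu(I)^2)}}
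\]
tend to the Gaussian moments. The centering may be replaced by $\pi(x)\mu(I)$ if and only if $\sum_{p\le x}(\nu_p(I)-\mu(I))=o(\sqrt{\pi(x)})$. We do not prove this estimate. It is a signed form of the obstruction described in \cite[\S7]{PST}.

\end{document}
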